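\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rc}{rc}

\begin{document}

\title{Meridian twisting of closed braids as a homotopy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
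\maketitle

\begin{abstract}
K\'alm\'an's full twist formula equates an extreme Homfly coefficient of a braid $\beta$ with the opposite extreme coefficient of $\beta\Delta^2$. For positive $\beta$, the two sides count the points of varieties $\cU(\beta)$ and $\cX(\beta\Delta^2)$, and Trinh conjectured that these are homotopy equivalent. We prove this, in all Lie types, whenever some power of $\beta$ contains a half twist. For every positive $\beta$, we prove it with the unipotent matrices in the definition of $\cU(\beta)$ replaced by nearly unipotent ones. The main step is that the map $U\times U_-\to\cU$ underlying the conjecture is a homotopy equivalence over every open subset of the flag variety.
\end{abstract}

The full twist formula of \cite{Kal} is an identity of polynomials, and it has since been lifted to an isomorphism of homology groups. Here we lift it to an equivalence of spaces. The results, and the part of Trinh's conjecture that they leave open, are described in the introduction. Section \ref{sec:proof} contains the proofs. In the last section we recover the original formula and discuss the limits of the statements.

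\section{Introduction}

Let $\beta$ be a braid on $n$ strands with exponent sum $\ell$, and let $\Delta$ be the positive half twist. By the Morton--Franks--Williams estimates, the exponents of $v$ in the Homfly polynomial $P_{\widehat\beta}(v,z)$ lie between $\ell-n+1$ and $\ell+n-1$. Write $\lc(\beta)$ and $\rc(\beta)$, for left and right column, for the coefficients of these two powers. K\'alm\'an's theorem \cite{Kal} is
\begin{equation}\label{eq:kalman}
\lc(\beta)=(-1)^{n-1}\rc(\beta\Delta^2).
\end{equation}

Let $G$ be a connected complex reductive group; ordinary braids correspond to $G=GL_n$. Fix opposite Borel subgroups $B=TU$ and $B_-=TU_-$. Let $W$ be the Weyl group, with simple reflections $\Sigma=\{s_i\}$ and longest element $w_0$, and let $\Delta$ be the positive braid lifting $w_0$. The flag variety $\cB=G/B$ has dimension $N$ and base point $o$. We put $p(x)=xo$ for $x\in G$. The variety of unipotent elements is $\cU\subset G$. Varieties carry the classical topology.

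Let $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ be a positive word. A \emph{gallery} of type $\beta$ is a sequence of flags $F_0=o,F_1,\dots,F_\ell$ in which $F_{k-1}$ and $F_k$ have relative position $s_{i_k}$. For $GL_n$, this means that they differ exactly in their subspaces of dimension $i_k$. For $A\subset G$ set
\[
A(\beta)=\{(F_\bullet,x): F_\bullet\text{ is a gallery of type }\beta,\ x\in A,\ xo=F_\ell\}.
\]
Taking $A=\cU$ gives $\cU(\beta)$. Taking $A=\{1\}$ gives the variety $\cX(\beta)$ of closed galleries. The group $B$ acts on both, and on $G(\beta)$, by moving the flags and conjugating $x$.

For $GL_n$ and $z=q^{1/2}-q^{-1/2}$ one has
\begin{equation}\label{eq:count}
\lc(\beta)=\frac{\#\cU(\beta)(\F_q)}{z^{n-1}q^{N+\ell/2}},\qquad
\rc(\beta)=\frac{\#\cX(\beta)(\F_q)}{(-z)^{n-1}q^{\ell/2}};
\end{equation}
see \cite{Tr1} or Remark \ref{rem:count}. As $\Delta^2$ has $2N$ crossings, \eqref{eq:kalman} says that $\cU(\beta)$ and $\cX(\beta\Delta^2)$ have equally many points.

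Following Trinh \cite{Tr2}, put $\cV=U\times U_-$ and
\[
\Phi\colon\cV\to\cU,\qquad \Phi(u,y)=uyu^{-1}.
\]
A closed gallery of type $\beta\Delta^2$ amounts to a gallery of type $\beta$ and a flag opposite to both $o$ and $F_\ell$. The stabilizer of that flag is $uB_-u^{-1}$ for a unique $u\in U$, and a unique element of $uU_-u^{-1}$ takes $o$ to $F_\ell$. Hence $\cX(\beta\Delta^2)=G(\beta)\times_G\cV$, and $\Phi$ induces a $B$-equivariant map
\[
\Phi_\beta\colon\cX(\beta\Delta^2)\to\cU(\beta).
\]

\begin{example}[\cite{Tr2}]\label{ex:three}
Let $n=3$ and $\beta=\Delta$. Up to a common factor $\C^3\times\C^*$, the source and target of $\Phi_\beta$ are the surfaces
\[
\{ac=s,\ s\ne1\}\quad\text{and}\quad\{ac=s^3,\ s\ne1\}.
\]
The first is smooth and the second is singular. The map is neither injective nor surjective, but it is a homotopy equivalence.
\end{example}

Trinh \cite[Conjecture 1]{Tr2} conjectured that $\Phi$ is a homotopy equivalence over each point of $\cB$. By equivariance, this says that $\Phi_\beta$ is a homotopy equivalence for each reduced word $\beta$. He also proposed the extension to all positive braids. He verified the conjecture on reduced words for $SL_2$ and $SL_3$, and in one further case for $Sp_4$.

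The general results so far compare polynomials, modules or sheaves. The equality of point counts goes back to Kawanaka \cite{Kaw}. Nakagane \cite{Nak} extended \eqref{eq:kalman} to a larger class of diagrams. Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN} lifted it to Khovanov--Rozansky homology by a Serre duality theorem, whose relative version is now known in all types \cite{HL,San}. From \cite{GHMN}, Trinh deduced in type $A$ that the two varieties have the same weight-graded equivariant $\ell$-adic cohomology with compact supports \cite{Tr1,Tr2}. Bezrukavnikov and Tolmachov \cite{BT} related the constant $\ell$-adic sheaf on $\cU$ to the full twist in the monodromic Hecke category of any $G$.

To state our main theorem, fix a faithful representation of $G$. Let $\cU^\eps\subset G$ consist of the elements whose eigenvalues satisfy $\sum|\lambda_j-1|^2<\eps^2$. These sets shrink to $\cU$ as $\eps\to0$. We say that a positive braid \emph{contains a half twist} if it equals $\alpha\Delta\alpha'$ with $\alpha,\alpha'$ positive.

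\begin{theorem}\label{thm:main}
Let $G$ be any connected reductive group and $\beta$ any positive braid word.
\begin{enumerate}
\item[(a)] For all sufficiently small $\eps>0$, the composite
\[
\cX(\beta\Delta^2)\xrightarrow{\ \Phi_\beta\ }\cU(\beta)\subset\cU^\eps(\beta)
\]
is a homotopy equivalence. In particular, $\Phi_\beta$ has a left homotopy inverse.
\item[(b)] If $U$ acts freely on $\cU(\beta)$, then $\Phi_\beta$ itself is a homotopy equivalence. This is the case whenever some power of $\beta$ contains a half twist.
\item[(c)] The trace map of $\Phi$ induces an isomorphism of mixed Hodge structures $H_c^*(\cX(\beta\Delta^2);\Q)\cong H_c^*(\cU(\beta);\Q)$.
\end{enumerate}
\end{theorem}

Part (c) is the cohomological conclusion predicted in \cite{Tr2}, and it is the part closest to \cite{BT}. It is false over $\Z$ (Example \ref{ex:torsion}). Parts (b) and (c) come from a statement in which no braid appears. For $O\subset\cB$ write $\cU_O=\cU\cap p^{-1}(O)$ and $\cV_O=\Phi^{-1}(\cU_O)$.

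\begin{theorem}\label{thm:open}
For every open subset $O\subset\cB$, the map $\Phi\colon\cV_O\to\cU_O$ is a homotopy equivalence.
\end{theorem}

\begin{corollary}\label{cor:cases}
The map $\Phi_\beta$ is a homotopy equivalence for all positive torus braids $(\sigma_1\cdots\sigma_{n-1})^k$. For every $G$, it is one for the reduced words of $w_0$ and of all elements of minimal length in their conjugacy classes.
\end{corollary}

For fixed $G$, the proportion of positive words of length $\ell$ covered by (b) tends to $1$ as $\ell\to\infty$. We do not prove Trinh's conjecture in full. By (a), what remains is to decide whether $\cU(\beta)\subset\cU^\eps(\beta)$ is always a homotopy equivalence when $U$ does not act freely.

\section{Proof of the main theorem}\label{sec:proof}

We first prove Theorem \ref{thm:open} and then deduce Theorem \ref{thm:main}. The spaces $\cB$, $\cU$, $\cV$ and $\cU(\beta)$ do not change if $G$ is replaced by the universal cover of its derived group. So, except in the proof of (a), we take $G$ semisimple and simply connected.

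\subsection{Review of known techniques}

\emph{Equivalence} will mean weak homotopy equivalence. This suffices, because the spaces in the theorems are open subsets of semialgebraic sets and so have the homotopy type of CW complexes. We use the following facts.

\begin{enumerate}
\item[(F1)] A map of spaces over $M$ is an equivalence if it is one over each member of an open cover of $M$ that is closed under finite intersections \cite[Corollary 4K.2]{Hat}.
\item[(F2)] A proper surjection of locally compact, locally contractible, separable metric spaces is an equivalence if its fibers are contractible and locally contractible \cite{Sm}.
\item[(F3)] A continuous semialgebraic function is a trivial fibration over $(0,\eps_0)$ for some $\eps_0>0$ \cite{Har}.
\item[(F4)] The variety $\cU$ has dimension $2N$, is normal \cite{Kos}, and is a rational homology manifold \cite{BM}.
\item[(F5)] The inclusion of a non-empty Zariski open subset in a connected normal variety is surjective on $\pi_1$ \cite{FL}.
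\end{enumerate}

Let $K\subset G$ be a maximal compact subgroup containing that of $T$, and put $\mathfrak p=i\,\mathrm{Lie}(K)$. We identify $\mathfrak p$ with $G/K$ by the exponential map and use a $K$-invariant Hermitian norm on $\mathfrak g$. Let $S\subset\mathfrak p$ be the unit sphere. Each $\xi\in S$ determines a parabolic subgroup $P_\xi$, whose Lie algebra is the sum of the eigenspaces of $\ad\xi$ with non-negative eigenvalues.

The dominant chamber meets $S$ in a simplex $\Theta$, which is a fundamental domain for $K$. For $I\subsetneq\Sigma$, let $\Theta_I$ be the face on which the simple roots of $I$ vanish. The map $\xi\mapsto P_\xi$ identifies the $K$-orbit of an interior point of $\Theta_I$ with the variety $\cP_I=G/P_I$ of parabolic subgroups of type $I$.

A \emph{diagram} $Y$ is a family of spaces $Y_I$, for $I\subsetneq\Sigma$, with compatible maps $Y_I\to Y_J$ for $I\subset J$. Its homotopy colimit $|Y|$ is glued from the spaces $Y_I\times\Theta_I$ along the maps $Y_I\times\Theta_J\to Y_J\times\Theta_J$. This construction preserves equivalences and homotopy pushouts. For example, $|\cP|=S$.

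\subsection{Proof of Theorem \ref{thm:open}}

We replace each unipotent element by its fixed set $S^x=\{\xi\in S:x\in P_\xi\}$, and then remove Schubert cells one at a time. This is a topological form of the arguments behind the Solomon--Tits theorem and Alvis--Curtis duality. The first lemma is modeled on a theorem of Curtis, Lehrer and Tits \cite{CLT}. They use the metric topology of the building, whereas we need the compact one.

\begin{lemma}\label{lem:fixed}
If $x\ne1$ is unipotent, then $S^x$ is contractible.
\end{lemma}

\begin{proof}
Put $X=\log x$ and $\phi(gK)=\|\Ad(g^{-1})X\|$, and let $E=\{\phi\le\|X\|\}\subset\mathfrak p$. If $X=\sum X_\lambda$ is the decomposition under $\ad\xi$, then
\[
\phi(t\xi)^2=\sum\|X_\lambda\|^2e^{-2t\lambda}.
\]
This is convex in $t$. Hence $E$ is star-shaped about $0$, and it contains the whole ray through $\xi\in S$ exactly when $\xi\in S^x$.

The compact sets $\{\xi\in S:r\xi\in E\}$ thus decrease to $S^x$ as $r\to\infty$. The set $S^x$ is non-empty, compact and semialgebraic, so it is a retract of a neighborhood in $S$. For large $r$, radial projection followed by this retraction therefore defines a map
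\[
\psi\colon E_r=\{\xi\in E:\|\xi\|\ge r\}\to S^x.
\]

By Jacobson--Morozov there is a one-parameter subgroup with $\Ad(a_t)X=e^tX$. Its action on $G/K$ satisfies $\phi\circ a_t=e^{-t}\phi$, so $a_tE\subset E$ for $t\ge0$. Since $\phi$ has a positive minimum on the ball of radius $r$, we have $a_\tau E\subset E_r$ for some $\tau>0$. Choose $r'$ so large that $a_t(r'S)$ avoids that ball for $0\le t\le\tau$. Then $a_t$ moves $r'S^x$ within $E_r$ into the contractible set $a_\tau E$. Composing with $\psi$ gives a null-homotopy of the identity of $S^x$.
\end{proof}

We argue by induction on $|\Sigma|$, the case $\Sigma=\emptyset$ being trivial. Fix $O$ and form the diagram
\[
Y_I=\{(x,P)\in\cU_O\times\cP_I: x\in P\}.
\]
The natural map $\bigsqcup Y_I\times\Theta_I\to\cU_O\times S$ is proper, and it identifies $|Y|$ with $\{(x,\xi):\xi\in S^x\}$. If $o\notin O$, put $Y^+=|Y|$. If $o\in O$, let $Y^+$ be obtained by filling the sphere $\{1\}\times S\subset|Y|$ with the unit ball. In both cases, Lemma \ref{lem:fixed} and (F2) show that
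\begin{equation}\label{eq:plus}
Y^+\to\cU_O\quad\text{is an equivalence.}
\end{equation}

For $w\in W$ let $D(w)=\{s\in\Sigma:ws<w\}$. The $B$-orbits in $\cP_I$ are the orbits $C_{I,w}$ of $wP_Iw^{-1}$, where $w$ runs over the elements with $I\subset D(w)$. The codimension of $C_{I,w}$ is $N-\ell(w)$. Let $Y_{I,w}\subset Y_I$ be the preimage of $C_{I,w}$. Note that $Y_{\emptyset,w_0}=\cV_O$.

\begin{lemma}\label{lem:cell}
If $I\subset D(w)$ and $I\neq\Sigma$, then $Y_{\emptyset,w}\to Y_{I,w}$ is an equivalence.
\end{lemma}

\begin{proof}
Write $P=wP_Iw^{-1}=LR$, where $L\supset T$ is the Levi factor and $R$ the unipotent radical. Let $R_-$ be the opposite radical and $U'=U\cap R_-$. We use a subscript $L$ for the objects attached to $L$ and $B\cap L$.

Since $I\subset D(w)$, we have $wBw^{-1}=(B_-\cap L)R$. The group $U'$ acts simply transitively on $C_{I,w}$, and $U'(U\cap L)$ does so on $C_{\emptyset,w}$. Write $x=u\,r\,l\,u^{-1}$ with $u\in U'$, $r\in R$ and $l\in\cU_L$. For $O=\cB$, our map then becomes
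\[
\mathrm{id}\times\Phi_L\colon U'\times R\times\cV_L\to U'\times R\times\cU_L.
\]
The flag $p(x)=url\,o$ depends only on the image of $(u,r,l)$ in $U'\times R\times\cB_L$. So for general $O$, our map is the restriction of $\mathrm{id}\times\Phi_L$ over an open subset of $(U'\times R)\times\cB_L$. By induction, $\mathrm{id}\times\Phi_L$ is an equivalence over each product of open sets. Now apply (F1).
\end{proof}

List $W$ as $w_1=w_0,w_2,\dots,w_m=e$, with non-increasing lengths. Let $Y^k_I$ be the union of the pieces $Y_{I,w_j}$ with $j\le k$. It is open in $Y_I$. The projection $\cP_I\to\cP_J$ takes $C_{I,w}$ to $C_{J,w'}$, where $w'$ is the longest element of $wW_J$. Thus each $Y^k$ is a subdiagram of $Y$. Define $\cP^k\subset\cP$ in the same way.

\begin{lemma}\label{lem:step}
For $1<k<m$, the map $|Y^{k-1}|\to|Y^k|$ is an equivalence.
\end{lemma}

\begin{proof}
Put $w=w_k$, $D=D(w)$ and $U''=U_-\cap wU_-w^{-1}$. Let $I\subset D$. In the notation of the previous proof, $U''=U_-\cap R_-$ and $R_-=U''U'$. So the action map $U''\times C_{I,w}\to\cP_I$ is an open embedding. Its image is contracted to the point $P$ by a cocharacter of $T$, and hence lies in the $T$-stable open set $\cP^k_I$.

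Choose a continuous function $\eta>0$ on $Y_{D,w}$ such that conjugating $y\in Y_{D,w}$ by any $u\in U''$ with $\|\log u\|<\eta(y)$ keeps it over $O$. Pull $\eta$ back to $Y_{I,w}$ for all $I\subset D$. The same inequality then defines open tubes $Q_I\subset Y^k_I$ around $Y_{I,w}$. Each is the product of $Y_{I,w}$ with an open ball, compatibly with the projections. Put
\[
Q_I^\circ=Q_I\setminus Y_{I,w}=Q_I\cap Y_I^{k-1}.
\]
By Lemma \ref{lem:cell}, the maps $Q_\emptyset\to Q_I$ and $Q^\circ_\emptyset\to Q^\circ_I$ are equivalences.

Define diagrams $M'\subset M$ as follows. For all $J$ let $M_J=Q_{J\cap D}$. Let $M'_J=Q_J^\circ$ if $J\subset D$, and $M'_J=M_J$ otherwise. The square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
M'&\longrightarrow&M\\
\downarrow&&\downarrow\\
Y^{k-1}&\longrightarrow&Y^k
\end{array}
\end{equation}
is a homotopy pushout at every $J$. Indeed, for $J\subset D$ it comes from a cover by two open sets, and otherwise both horizontal maps are identities.

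It remains to see that $|M'|\to|M|$ is an equivalence. After replacing each tube by $Q_\emptyset$, this map becomes
\[
(Q^\circ_\emptyset\times\Theta)\cup_{Q^\circ_\emptyset\times\Lambda}(Q_\emptyset\times\Lambda)\to Q_\emptyset\times\Theta,
\qquad \Lambda=\bigcup_{s\notin D}\Theta_{\{s\}}.
\]
As $w\ne e,w_0$, the set $\Lambda$ is the union of some, but not all, facets of $\Theta$. It is therefore a deformation retract of $\Theta$, and both sides deformation retract to $Q_\emptyset\times\Lambda$.
\end{proof}

\begin{lemma}\label{lem:last}
The map $|Y^{m-1}|\to Y^+$ is an equivalence.
\end{lemma}

\begin{proof}
The only missing piece of $Y$ is $Y_{\emptyset,e}$. It is empty if $o\notin O$, and then there is nothing to prove.

Otherwise $Y_{\emptyset,e}=U$. Regard $\cP$ as the subdiagram $\{x=1\}$ of $Y$, and form the square \eqref{eq:square} with $k=m$ for both $Y$ and $\cP$. Because $U$ is contractible, the tube and punctured tube of $\cP$ include into those of $Y$ by equivalences. Hence $|Y|$ is the homotopy pushout of $|Y^{m-1}|\leftarrow|\cP^{m-1}|\to S$. Consequently $Y^+$ is the homotopy pushout of the same maps with $S$ replaced by the ball.

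So it suffices to show that $|\cP^{m-1}|$ is contractible. All $C_{I,w}$ are contractible, so the proof of Lemma \ref{lem:step} applies to $\cP$. It gives $|\cP^{m-1}|\simeq|\cP^1|\simeq\Theta$.
\end{proof}

By Lemma \ref{lem:cell} for $w=w_0$, the map $\cV_O\times\Theta\to|Y^1|$ is an equivalence. Together with Lemmas \ref{lem:step} and \ref{lem:last} and \eqref{eq:plus}, this proves Theorem \ref{thm:open}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $x_i(\cdot)$ and $y_i(\cdot)$ parametrize the root subgroups of the simple root $\alpha_i$ and its negative. Galleries of type $\beta$ are parametrized by $c\in\C^\ell$ through
\[
F_k=g_k(c)\,o,\qquad g_k(c)=x_{i_1}(c_1)\dot s_{i_1}\cdots x_{i_k}(c_k)\dot s_{i_k}.
\]
Writing $x=g_\ell(c)b$ gives $G(\beta)\cong\C^\ell\times B$. Let $\kappa\colon G(\beta)\to G$ be the map $(F_\bullet,x)\mapsto x$.

We abbreviate $\cX=\cX(\beta\Delta^2)$. The variety $U_-(\beta)$ is the non-empty Zariski open subset of $\C^\ell$ where $F_\ell\in U_-o$. We have $\cX\cong U\times U_-(\beta)$, and $\Phi_\beta$ is the action map. So $\cX$ is smooth and connected of dimension $N+\ell$, and up to homotopy $\Phi_\beta$ is the inclusion $U_-(\beta)\subset\cU(\beta)$.

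\begin{proof}[Proof of (a)]
We use the convexity of the Kempf--Ness function \cite{KN}. Give the faithful representation a $K$-invariant Hermitian form. Put $G_\eps=\{x\in G:\|x-1\|<\eps\}$, using the Hilbert--Schmidt norm.

The function $gK\mapsto\|g^{-1}(x-1)g\|^2$ is convex on $G/K$, since along each geodesic it is a non-negative combination of exponentials. Its infimum is $\sum|\lambda_j-1|^2$. Indeed, this is a lower bound by Schur's inequality, and the closure of the conjugacy class of $x$ meets $T$, whose elements are normal operators.

Let $B'\subset B$ be the Iwasawa subgroup that maps diffeomorphically to $G/K$. Consider the open set
\[
\Omega=\{(\zeta,b)\in G(\beta)\times B': b^{-1}\zeta\in G_\eps(\beta)\}.
\]
It projects onto $\cU^\eps(\beta)$, and the fibers are sublevel sets of the convex functions above. Constant local sections can be patched by taking barycenters with respect to a partition of unity. Geodesics then contract the fibers to this section, so the projection is an equivalence. On the other hand, $(\zeta,b)\mapsto(b^{-1}\zeta,b)$ identifies $\Omega$ with $G_\eps(\beta)\times B'$. Therefore $G_\eps(\beta)\subset\cU^\eps(\beta)$ is an equivalence.

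For small $\delta$, let $U_-^\delta$ and $B^\delta$ be the exponentials of the open $\delta$-balls in the Lie algebras of $U_-$ and $B$. The sets $A_\delta=U_-^\delta B^\delta$ form a neighborhood basis at $1$, and $A_\delta(\beta)=U_-^\delta(\beta)\times B^\delta$. The forward flow of a real one-parameter subgroup of $T$ contracting $U_-$ preserves $U_-^\delta(\beta)$, and it carries any compact subset of $U_-(\beta)$ into $U_-^\delta(\beta)$. So $U_-^\delta(\beta)\subset U_-(\beta)$ is an equivalence, and so are the inclusions among the $A_\delta(\beta)$.

By (F3), the inclusions among the $G_\eps(\beta)$ with $\eps<\eps_0$ are equivalences too. For such an $\eps$, choose
\[
A_{\delta'}\subset G_{\eps'}\subset A_\delta\subset G_\eps.
\]
After applying $(\beta)$, both composites of two consecutive inclusions are equivalences. Hence all three inclusions are. It follows that $U_-^{\delta'}(\beta)$, and therefore also $U_-(\beta)$, includes into $\cU^\eps(\beta)$ by an equivalence.
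\end{proof}

For the other two parts we pass from open sets to fibers. Let $\omega$ denote the dualizing complex over $\Z$; all functors are derived. Let $\cC$ be the cone of the trace map $\Phi_!\omega_\cV\to\omega_\cU$, extended by zero to $G$.

\begin{lemma}\label{lem:fiber}
For any local system $\cL$ on $G(\beta)$, we have $H_c^*(G(\beta);\cL\otimes\kappa^*\cC)=0$.
\end{lemma}

\begin{proof}
The map $\kappa$ takes each fiber of $G(\beta)\to\C^\ell$ isomorphically to a fiber $p^{-1}(F)$. By base change, it suffices to show that $H_c^*(p^{-1}(F);\cL\otimes\cC)=0$ for each local system $\cL$ on $p^{-1}(F)$. Extend $\cL$ to $p^{-1}(O)$, where $O$ is an open ball around $F$.

We have $H_c^{-j}(-;\cL\otimes\omega)=H_j(-;\cL)$, and the trace induces $\Phi_*$. By Theorem \ref{thm:open}, the complex $\cL\otimes\cC$ thus has no compactly supported cohomology on $p^{-1}(O)$ or on $p^{-1}(O\setminus\{F\})$. The long exact sequence of this pair gives the claim.
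\end{proof}

\begin{proof}[Proof of (c)]
By (F4), both $\omega_\cV\otimes\Q$ and $\omega_\cU\otimes\Q$ are $\Q(2N)[4N]$. Lemma \ref{lem:fiber} with $\cL=\Q$, and base change for $\Phi_!$, give the isomorphism. The trace and base change maps lift to mixed Hodge modules \cite{Sai}, so it respects the mixed Hodge structures.
\end{proof}

The next lemma shows that local systems on $G(\beta)$ will suffice for (b). Its proof uses the largest pieces of Deodhar's decomposition \cite{Deo}.

\begin{lemma}\label{lem:pi}
The map $\pi_1(U_-(\beta))\to\pi_1(G(\beta))=\pi_1(T)$ is injective.
\end{lemma}

\begin{proof}
Let $f_i$ be the $i$th generalized principal minor on $G$. Its zero set is the closure of $U_-s_iB$. Then $U_-(\beta)$ is the complement in $\C^\ell$ of the hypersurface $\prod_i f_i(g_\ell(c))=0$. The coordinates of its map to $T$ are the functions $f_i(g_\ell(c))^{-1}$.

The galleries that stay in $U_-o$ are given by $F_k=y_{i_1}(t_1)\cdots y_{i_k}(t_k)o$ with all $t_j\neq0$. They form a Zariski open torus, so $\pi_1(U_-(\beta))$ is abelian by (F5). It is therefore free abelian on the meridians of the components of the hypersurface.

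Say that the flags in $U_-wo$ have \emph{position} $w$. The projective line of type $s$ through such a flag has one point of position $\max(w,ws)$, and its other points have position $\min(w,ws)$. Thus the galleries that first leave $U_-o$ at step $j$ form an irreducible set $Z_j$ of dimension $\ell-1$. Each component of the hypersurface is the closure of some $Z_j$.

A generic gallery in $Z_j$ has position $s_{i_j}$ from step $j$ until the letter $i_j$ recurs, and position $e$ from then on. So the components are the $\overline{Z_j}$ for which $j$ is the last occurrence of its letter. On such a component, $f_i(g_\ell(c))$ vanishes identically if and only if $i=i_j$. Hence the meridians have linearly independent images in $\pi_1(T)$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $U$ acts freely. We claim that
\[
\mu\colon G\times G(\beta)\to G,\qquad \mu(g,F_\bullet,x)=gxg^{-1},
\]
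is smooth along $G\times\cU(\beta)$. It is enough to check this at $g=1$. Let $\mathfrak b_k$ be the Borel subalgebra fixing $F_k$, and $\mathfrak n_k$ its nilradical. Translate tangent vectors at $x$ to $1$ on the right.

Varying $b$ gives $\mathfrak b_\ell$. Varying $c_k$ gives the line $\Ad(g_{k-1}(c))\mathfrak g_{\alpha_{i_k}}$, which together with $\mathfrak b_k$ spans $\mathfrak b_{k-1}+\mathfrak b_k$. So the image of $d\mu$ is $\sum_k\mathfrak b_k+(1-\Ad x)\mathfrak g$. Its orthogonal under the Killing form is $\bigcap_k\mathfrak n_k\cap\mathfrak g^x$. This lies in the Lie algebra of the stabilizer of $(F_\bullet,x)$ in $U$, so it is zero. The claim follows.

Thus $G\times\cU(\beta)\to\cU$ is smooth of relative dimension $\ell+\dim B$. Consequently $\cU(\beta)$ is normal, and
\[
\kappa^*\omega_\cU\cong\omega_{\cU(\beta)}[2N-2\ell].
\]
Since $\cV$ and $\cX$ are smooth, base change also gives $\kappa^*\Phi_!\omega_\cV\cong\Phi_{\beta!}\omega_\cX[2N-2\ell]$. Up to shift, the pullback of the trace of $\Phi$ is therefore an element of
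\[
\mathrm{Hom}(\Phi_{\beta!}\omega_\cX,\omega_{\cU(\beta)})=\mathrm{Hom}(\omega_\cX,\omega_\cX)=\Z.
\]
In other words, it is $\nu$ times the trace of $\Phi_\beta$ for some integer $\nu$. By Lemma \ref{lem:fiber},
\begin{equation}\label{eq:hom}
\nu\,\Phi_{\beta*}\colon H_*(\cX;\cL)\to H_*(\cU(\beta);\cL)
\end{equation}
is an isomorphism for all local systems $\cL$ on $G(\beta)$. Taking $\cL=\Z$ in degree $0$ shows that $\nu=\pm1$ and that $\cU(\beta)$ is connected.

Next we compare fundamental groups. The variety $\cV$ is an open subset of the Springer resolution $\widetilde\cU$, so $\Phi$ is an open embedding over the regular unipotent elements. The map $G\times\cX\to\widetilde\cU$ is the restriction to an open set of a base change of $\mu$. It is therefore open, and so $\cX$ has points at which $x$ is regular. Hence $\Phi_\beta$ identifies non-empty Zariski open subsets of $\cX$ and $\cU(\beta)$. By (F5) it is surjective on $\pi_1$. By Lemma \ref{lem:pi} it is bijective on $\pi_1$, and the common fundamental group embeds in $\pi=\pi_1(G(\beta))$.

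Now take $\cL=\Z[\pi]$. Its restriction to $\cU(\beta)$ is a sum of copies of the regular representation. So \eqref{eq:hom} says that $\Phi_\beta$ induces an isomorphism on the homology of universal covers. By Whitehead's theorem, it is a homotopy equivalence.

Finally, suppose that $\beta^k=\alpha\Delta\alpha'$ and that $u\in U$ fixes $(F_\bullet,x)$. Then $u$ fixes the gallery of type $\beta^k$ obtained by concatenating $F_\bullet,xF_\bullet,\dots,x^{k-1}F_\bullet$. Braid relations induce equivariant bijections between sets of galleries, so $u$ fixes a gallery of type $\alpha\Delta\alpha'$. In particular it fixes two opposite flags. It is thus a unipotent element of a torus, and $u=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Part (b) applies to $\Delta$, and it applies to positive torus braids because $(\sigma_1\cdots\sigma_{n-1})^n=\Delta^2$.

For the last claim, let $J$ be the set of letters of $\beta$ and write $P_J=LR$. Then $\cU(\beta)=\cU_L(\beta)\times R$, and $U_-(\beta)$ is the same for $L$ as for $G$. So we may assume that all letters occur. The conjugacy class of a minimal length element with this property is cuspidal. Its minimal length elements are then all related by cyclic shifts of reduced words, and the braid of one of them has a power divisible by $\Delta^2$ \cite[Sections 3.1, 3.2 and 4.3]{GP}. Since $(\gamma'\gamma)^{k+1}=\gamma'(\gamma\gamma')^k\gamma$, each of them has a power containing a half twist.
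\end{proof}

\section{Remarks and examples}

A homotopy equivalence identifies integral cohomology rings, cohomology operations and all generalized cohomology groups. Since our maps are $B$-equivariant, the same holds for the Borel equivariant theories. At the other extreme, the theorem contains the original formula.

\begin{remark}\label{rem:count}
We check \eqref{eq:count}. Let $A\subset GL_n(\F_q)$ be invariant under conjugation, and let $T_\beta$ be the Hecke operator of $\beta$ on functions on $\cB(\F_q)$. Then
\[
\#A(\beta)\cdot\#\cB(\F_q)=\sum_{x\in A}\mathrm{tr}(xT_\beta).
\]
So, with $\sigma_i=q^{-1/2}T_{s_i}$, all four expressions in \eqref{eq:count} are traces on the Hecke algebra. It is enough to compare them on increasing products of $\ell$ distinct generators.

For such a braid, $P_{\widehat\beta}=((v^{-1}-v)/z)^{n-1-\ell}$. The variety $\cX(\beta)$ is a point if $\ell=0$ and is empty otherwise. The variety $\cU(\beta)$ consists of the unipotent matrices that have, below the diagonal, non-zero entries in exactly $\ell$ prescribed subdiagonal places. In each diagonal block, the last column is determined by the other entries and the characteristic polynomial. This leaves $q^N(q-1)^\ell$ matrices, as required.

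The point counts are thus polynomial in $q$. By Katz's theorem \cite{Katz}, they are determined by the mixed Hodge structure on $H_c^*$. Hence Theorem \ref{thm:main}(c) gives \eqref{eq:kalman} for positive braids. The skein relation extends it to all braids.
\end{remark}

\begin{example}\label{ex:torsion}
Part (c) fails over $\Z$, even when (b) applies. In Example \ref{ex:three}, the smooth surface is homotopy equivalent to $S^1\vee S^2$. By Poincar\'e duality, its compactly supported cohomology is torsion-free.

On the other hand, $\{ac=s^3\}$ is the cone over a lens space, and its second Borel--Moore homology group is $\Z/3$. The curve $s=1$ is a principal divisor, so this group survives the removal of the curve. Therefore $H_c^*(\cU(\Delta);\Z)$ has $3$-torsion, while $H_c^*(\cX(\Delta^3);\Z)$ has none.
\end{example}

\begin{remark}
One cannot obtain the remaining cases of the conjecture just by shrinking $O$ to a point in Theorem \ref{thm:open}, because $p$ is not proper. Lemma \ref{lem:fiber} holds for all $\beta$, but we used freeness to identify $\kappa^*\omega_\cU$ with a shift of the dualizing complex of $\cU(\beta)$, and to control $\pi_1$. Freeness fails already for $\beta=\sigma_1^2\sigma_2^2$, where the center of $U$ fixes the points with $x=1$.
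\end{remark}

\end{document}
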